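\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\Hd}{\mathcal{H}^d}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Sa}{\Sigma^\ast}

\title{A short proof that round hyperspheres\\ minimize tangent-point energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dohmen and von der Mosel recently obtained sharp lower bounds for tangent-point energies of boundaries of bounded Caccioppoli sets in terms of perimeter or volume. We give a short proof of both of their main theorems, for the full parameter ranges and with the characterization of equality. Energy, perimeter and volume each control one moment of the tangent-point radius along interior chords, and H\"older's inequality links the three moments. The proof needs no signed singular integrals and no reduction to convex sets.
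\end{abstract}

\section{Introduction}

Let $d\geq1$ be an integer and let $\Omega\subset\R^{d+1}$ be a bounded \emph{Caccioppoli set}, which means that the distributional gradient $D\chi_\Omega$ is a finite measure. We write $\Sigma=\partial\Omega$ for its boundary, $\Sa=\partial^\ast\Omega$ for its reduced boundary, and $n:\Sa\to\Sd$ for the measure-theoretic outward unit normal. The perimeter is $\Per(\Omega)=\Hd(\Sa)$, and $|\Omega|$ is the Lebesgue measure. Bounded open sets of class $C^1$ are examples, with $\Sa=\Sigma$ and with the classical normal. Our references for the general theory are \cite{AFP,Maggi}.

\begin{defn}[Tangent-point energies]
For $p,q>0$ the \emph{generalized tangent-point energy} of $\Sigma$ is
\[
\TP^{(p,q)}(\Sigma):=\int_{\Sa}\int_{\Sa}\frac{|\langle x-y,n(x)\rangle|^q}{|x-y|^p}\,d\Hd(y)\,d\Hd(x),
\]
and the \emph{classical tangent-point energy} is $\TP_q(\Sigma):=2^q\,\TP^{(2q,q)}(\Sigma)$.
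\end{defn}

Under dilations, $\TP^{(p,q)}$ is homogeneous of degree $2d+q-p$. The classical energy is the double integral of $r_\TP^{-q}$, where
\[
r_\TP(x,y):=\frac{|x-y|^2}{2\,|\langle x-y,n(x)\rangle|}\in(0,\infty],\qquad x\neq y,
\]
is the \emph{tangent-point radius}. Expanding $|y-x\mp rn(x)|^2$ shows for $0<r<\infty$ that
\begin{equation}\label{eq:twospheres}
r_\TP(x,y)=r\quad\Longleftrightarrow\quad y\in\partial B_r\big(x+rn(x)\big)\cup\partial B_r\big(x-rn(x)\big).
\end{equation}
In particular, $r_\TP\equiv r$ on a sphere of radius $r$.

Strzelecki and von der Mosel \cite{SvdM} studied the self-avoidance and regularizing effects of $\TP_q$, and Blatt and Reiter \cite{BR} decoupled the two exponents. For closed curves of given length, the minimality of circles is due to Blatt and Volkmann in the classical case (see the account in \cite[Section~5.1]{DD}), and to D\"ohrer and Dohmen \cite{DD} for a large set of pairs $(p,q)$. Hypersurfaces of every dimension were then treated by Dohmen and von der Mosel \cite{DvdM}.

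\medskip

{\bf Main Results.}
The purpose of this note is to give a simpler proof of the following two theorems, which are \cite[Theorems~1.2 and~1.3]{DvdM}. Let $r_d:=\Hd(\Sd)^{-1/d}$, so that a sphere of radius $r_d$ has unit area.

\begin{thm}[Classical energies]\label{thm:classical}
Let $q\in[d,\infty)$, and let $S\subset\R^{d+1}$ be a round hypersphere. Every bounded Caccioppoli set $\Omega\subset\R^{d+1}$ of positive perimeter satisfies
\begin{equation}\label{eq:classical}
\frac{\TP_q(\Sigma)}{\Hd(\Sa)^{\frac{2d-q}{d}}}\geq\frac{\TP_q(S)}{\Hd(S)^{\frac{2d-q}{d}}}=\frac1{r_d^q}\,.
\end{equation}
For $q>d$, equality occurs exactly when $\Sa$ is a round sphere.
\end{thm}

\begin{thm}[Generalized energies]\label{thm:general}
Let $q\in[3,\infty)$ and $\max\{q+d,2q-4\}\leq p\leq2q-3+d$, and let $B\subset\R^{d+1}$ be a ball with boundary $S$. Every bounded Caccioppoli set $\Omega\subset\R^{d+1}$ of positive perimeter satisfies
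\begin{equation}\label{eq:area}
\frac{\TP^{(p,q)}(\Sigma)}{\Hd(\Sa)^{\frac{2d+q-p}{d}}}\geq\frac{\TP^{(p,q)}(S)}{\Hd(S)^{\frac{2d+q-p}{d}}}
\end{equation}
and
\begin{equation}\label{eq:volume}
\frac{\TP^{(p,q)}(\Sigma)}{|\Omega|^{\frac{2d+q-p}{d+1}}}\geq\frac{\TP^{(p,q)}(S)}{|B|^{\frac{2d+q-p}{d+1}}}\,.
\end{equation}
For $p>q+d$, each of the two is an equality exactly when $\Sa$ is a round sphere.
\end{thm}

{\bf Strategy.}
Start at $x\in\Sa$ and follow an inward ray until it first leaves $\Omega$, at a point $y$. We consider moments of $r_\TP(x,y)$ over all such chords, weighted by a power of the cosine of the entry angle. Put $s=p-q-d$ and $\kappa=2q+d-2-p$. For a suitable choice of the power,
\begin{itemize}
\item the moment of order $-s$ is a lower bound for the energy;
\item the moment of order $0$ is a fixed multiple of the perimeter;
\item the moment of order $\kappa$ is largest for a ball when the volume is fixed.
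\end{itemize}
The first two facts, for $s=0$, give \eqref{eq:classical} by Jensen's inequality. All three give Theorem~\ref{thm:general} by H\"older's inequality and the isoperimetric inequality.

Several ideas are taken from \cite{DvdM}. The first fact, Lemma~\ref{lem:energy} below, is the opening estimate in their proof of Theorem~\ref{thm:general}. They also use Jensen's inequality, compare chords with the Riesz energy, and finish with the isoperimetric inequality. H\"older's inequality takes the place of their reversed Young inequality. What we remove are the three long parts of their argument.

\begin{enumerate}[\rm (a)]
\item For the third fact, \cite{DvdM} introduces a signed double integral over $\Sa$. It is identified with a Riesz energy through two regularized integrations by parts and a limit in the exponent. It is then rewritten in terms of alternating sums along lines, which are estimated by a convexity lemma \cite[Lemmas~4.2, 4.4 and~A.1]{DvdM}. We use an inclusion instead: the pairs of points lying on a common chord form a subset of $\Omega\times\Omega$.

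\item For \eqref{eq:classical}, \cite[Section~3.1]{DvdM} generalizes the cancellation identity of Bushling \cite{Bushling}. This can be omitted, because Lemma~\ref{lem:energy} serves for both theorems.

\item For equality in \eqref{eq:classical}, \cite{DvdM} first proves convexity, using the criterion of Steinerberger and Bushling \cite{Steinerberger,Bushling}, and then argues with supporting hyperplanes. We only use that $\chi_\Omega$ is constant on connected open sets that carry no perimeter.
\end{enumerate}

No result of \cite{DvdM} or \cite{Bushling} is assumed. The signed identities of those papers are of independent interest, and we do not recover them.

The chord method has a longer history. For convex bodies, the relation between chord powers and Riesz energies is classical \cite[Section~8.6]{SW}. H\"older's inequality on the space of chords is the basis of Croke's isoperimetric argument \cite{Croke}, which Kloeckner and Kuperberg \cite{KK} developed further, also by counting pairs of mutually visible points. Interval-by-interval comparisons of chord powers with the fractional perimeter appear in \cite[Proposition~2.1]{LYYYZ} and \cite[Lemma~2.1]{FLZ}.

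\medskip

{\bf Structure of the paper.}
Section~\ref{sec:prelim} states the textbook results we need and defines the moments. Theorem~\ref{thm:classical} is proved in Section~\ref{sec:classical}, and Theorem~\ref{thm:general} in Section~\ref{sec:general}.

\section{Preliminaries}\label{sec:prelim}

From now on $\Omega$ is a bounded Caccioppoli set with $\Per(\Omega)>0$, hence with $|\Omega|>0$. Changing $\Omega$ on a null set affects neither $\Sa$ nor $n$, so we take $\Omega$ to be Borel. By De Giorgi's theorem \cite[Theorem~15.9]{Maggi}, the Borel set $\Sa$ is $d$-rectifiable with approximate tangent spaces $n(x)^\perp$, and
\begin{equation}\label{eq:degiorgi}
D\chi_\Omega=-n\,\Hd\llcorner\Sa .
\end{equation}
Integrals over $\Sa$, over $\Sd$ and over hyperplanes are taken with respect to $\Hd$. Once a direction $\omega\in\Sd$ is fixed, we write $A_z:=\{t\in\R:z+t\omega\in A\}$ for $A\subset\R^{d+1}$ and $z\in\omega^\perp$.

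We quote three standard results. The first is the slicing formula for functions of bounded variation \cite[Theorems~3.103 and~3.107]{AFP}, together with the description of Caccioppoli sets on the line \cite[Proposition~12.13]{Maggi}.

\begin{prop}[Slicing]\label{prop:slicing}
Fix $\omega\in\Sd$. For a.e.\ $z\in\omega^\perp$, the set $\Omega_z$ agrees up to a null set with the union of a finite, possibly empty, family $\mathcal J_z$ of non-empty bounded open intervals with pairwise disjoint closures. For every Borel set $A\subset\R^{d+1}$,
\begin{equation}\label{eq:slicing}
\begin{aligned}
\langle D\chi_\Omega,\omega\rangle(A)&=\int_{\omega^\perp}D\chi_{\Omega_z}(A_z)\,dz,\\
|\langle D\chi_\Omega,\omega\rangle|(A)&=\int_{\omega^\perp}|D\chi_{\Omega_z}|(A_z)\,dz .
\end{aligned}
\end{equation}
\end{prop}

The second is the area formula \cite[Theorem~3.2.22]{Federer} for the locally Lipschitz map $y\mapsto(y-x)/|y-x|$ on $\Sa\setminus\{x\}$. Its differential is $|y-x|^{-1}$ times the orthogonal projection onto $(y-x)^\perp$, so its Jacobian on $n(y)^\perp$ is the fraction below.

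\begin{prop}[Radial projection]\label{prop:area}
For $x\in\Sa$ and every Borel function $g\geq0$ on $\Sa\setminus\{x\}$,
\[
\int_{\Sa}g(y)\,\frac{|\langle x-y,n(y)\rangle|}{|x-y|^{d+1}}\,dy
=\int_{\Sd}\ \sum_{\substack{t>0\\ x+t\omega\in\Sa}}g(x+t\omega)\,d\omega .
\]
\end{prop}

The third combines the isoperimetric inequality \cite[Theorem~14.1]{Maggi} with a special case of the Riesz rearrangement inequality \cite[Theorem~3.7]{LL}. The case $\alpha=0$ in (ii) is a trivial equality.

\begin{prop}[Extremal properties of balls]\label{prop:balls}
Let $B$ be a ball with $|B|=|\Omega|$.
\begin{enumerate}[\rm (i)]
\item $\Per(\Omega)\geq\Per(B)$, with equality only if $\Omega$ is a ball up to a null set.
\item For $\alpha\in[0,d+1)$, the Riesz energy $R_\alpha(\Omega):=\int_\Omega\int_\Omega|x-y|^{-\alpha}\,dx\,dy$ satisfies $R_\alpha(\Omega)\leq R_\alpha(B)$.
\end{enumerate}
\end{prop}

\begin{nota}
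For $x\in\R^{d+1}$ and $\omega\in\Sd$ the \emph{chord length} is
\[
l(x,\omega):=\max\Big\{t\geq0:\int_0^t\chi_\Omega(x+\tau\omega)\,d\tau=t\Big\}.
\]
For $x\in\Sa$ we put $c(x,\omega):=-\langle\omega,n(x)\rangle$ and $c_+:=\max\{c,0\}$. The hemisphere of inward directions is $S_x:=\{\omega\in\Sd:c(x,\omega)>0\}$.
\end{nota}

The function $l$ is finite because $\Omega$ is bounded. It is Borel because $\{l\geq t\}$ is the set on which the integral above equals $t$.

\begin{lem}\label{lem:chords}
For a.e.\ $x\in\Sa$ and a.e.\ $\omega\in S_x$ we have
\begin{equation}\label{eq:exit}
l(x,\omega)>0\quad\text{and}\quad x+l(x,\omega)\,\omega\in\Sa .
\end{equation}
Moreover, for every $\omega\in\Sd$ and $\kappa>0$,
\begin{equation}\label{eq:chordsum}
\int_{\Sa}l(x,\omega)^\kappa\,c_+(x,\omega)\,dx=\int_{\omega^\perp}\sum_{J\in\mathcal J_z}|J|^\kappa\,dz .
\end{equation}
\end{lem}

\begin{proof}
Fix $\omega$. By \eqref{eq:degiorgi} we have $\langle D\chi_\Omega,\omega\rangle=c(\cdot,\omega)\,\Hd\llcorner\Sa$, while $D\chi_{\Omega_z}=\sum_{J\in\mathcal J_z}(\delta_{\inf J}-\delta_{\sup J})$. The mean of the two identities \eqref{eq:slicing} therefore reads
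\begin{equation}\label{eq:entry}
\int_{\Sa}f(x)\,c_+(x,\omega)\,dx=\int_{\omega^\perp}\sum_{J\in\mathcal J_z}f\big(z+(\inf J)\,\omega\big)\,dz
\end{equation}
for $f=\chi_A$. By monotone convergence this holds for all Borel functions $f\geq0$. Since $l(z+(\inf J)\omega,\omega)=|J|$, the choice $f=l(\cdot,\omega)^\kappa$ gives \eqref{eq:chordsum}.

The second identity in \eqref{eq:slicing} with $A=\R^{d+1}\setminus\Sa$ shows, for a.e.\ $z$, that $z+(\sup J)\omega\in\Sa$ for all $J\in\mathcal J_z$. Hence the right-hand side of \eqref{eq:entry} vanishes when $f$ is the characteristic function of the set of $x$ at which \eqref{eq:exit} fails. Integrating over $\omega$ and applying Tonelli's theorem proves the first claim.
\end{proof}

By \eqref{eq:exit}, the quotient
\[
\rho(x,\omega):=\frac{l(x,\omega)}{c(x,\omega)}=2\,r_\TP\big(x,x+l(x,\omega)\omega\big)
\]
lies in $(0,\infty)$ for a.e.\ $x\in\Sa$ and a.e.\ $\omega\in S_x$. For $m\geq0$ and $\sigma\in\R$ we define its \emph{moments}
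\[
M_{m,\sigma}(\Omega):=\int_{\Sa}\int_{S_x}\rho(x,\omega)^\sigma\,c(x,\omega)^m\,d\omega\,dx\in(0,\infty].
\]
By rotational invariance, $\beta_m:=\int_{S_x}c(x,\omega)^m\,d\omega\in(0,\infty)$ depends only on $m$ and $d$. For a ball $B$, the function $\rho$ is constant and equal to the diameter. Thus
\begin{equation}\label{eq:zeroth}
M_{m,0}(\Omega)=\beta_m\Per(\Omega),\qquad M_{m,\sigma}(B)=(\operatorname{diam}B)^\sigma\,\beta_m\Per(B).
\end{equation}

\section{Sharp lower bound for the classical energies}\label{sec:classical}

We first bound the energy from below by a moment, following the argument at the beginning of the proof of \cite[Theorem~1.3]{DvdM}.

\begin{lem}\label{lem:energy}
Let $q\geq1$, and suppose that $s:=p-q-d$ and $m:=q-1-s$ are nonnegative. Then
\[
\TP^{(p,q)}(\Sigma)\geq M_{m,-s}(\Omega),
\]
with equality if $\Omega$ is a ball.
\end{lem}

\begin{proof}
Put $a(x,y):=|\langle x-y,n(x)\rangle|/|x-y|$. Exchanging $x$ and $y$ in a fraction $1/q$ of the energy and using Young's inequality (with $0^0:=1$), we get
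\begin{align*}
\TP^{(p,q)}(\Sigma)
&=\int_{\Sa}\int_{\Sa}\frac{\frac{q-1}{q}\,a(x,y)^q+\frac1q\,a(y,x)^q}{|x-y|^{s+d}}\,dy\,dx\\
&\geq\int_{\Sa}\int_{\Sa}\frac{a(x,y)^{q-1}}{|x-y|^{s}}\cdot\frac{a(y,x)}{|x-y|^{d}}\,dy\,dx .
\end{align*}
By Proposition~\ref{prop:area}, the last inner integral equals
\[
\int_{\Sd}|c(x,\omega)|^{q-1}\sum_{\substack{t>0\\ x+t\omega\in\Sa}}t^{-s}\,d\omega .
\]
Keep only the directions $\omega\in S_x$ and the single term $t=l(x,\omega)$, which is present almost everywhere by \eqref{eq:exit}. Since $c^{q-1}l^{-s}=\rho^{-s}c^m$, this proves the inequality.

On a sphere $a(x,y)=a(y,x)$. Moreover, a ray from $x$ meets the sphere in exactly one further point if $\omega\in S_x$, and in none otherwise. So both estimates are equalities for a ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
By scaling we may assume $\Hd(\Sa)=\Hd(S)=1$. Then $r_\TP\equiv r_d$ on $S$, so $\TP_q(S)=r_d^{-q}$ for every $q$. Lemma~\ref{lem:energy} for the pair $(2d,d)$, where $s=0$, and \eqref{eq:zeroth} give
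\[
\TP_d(\Sigma)\geq2^d\beta_{d-1}=\TP_d(S)=r_d^{-d}.
\]
Jensen's inequality on the probability space $\Sa\times\Sa$ now yields
\[
\TP_q(\Sigma)\geq\TP_d(\Sigma)^{q/d}\geq r_d^{-q},
\]
which is \eqref{eq:classical}.

Suppose that $q>d$ and $\TP_q(\Sigma)=r_d^{-q}$. Equality in Jensen's inequality forces $r_\TP$ to be constant almost everywhere, and the constant is $r_d$. Choose $x\in\Sa$ with $r_\TP(x,y)=r_d$ for a.e.\ $y\in\Sa$, and let $B_\pm$ be the two touching open balls of radius $r_d$ centered at $x\pm r_d\,n(x)$. By \eqref{eq:twospheres} and \eqref{eq:degiorgi}, the measure $D\chi_\Omega$ is concentrated on $\partial B_+\cup\partial B_-$. Hence $\chi_\Omega$ is a.e.\ constant on each of the connected open sets
\[
B_+,\qquad B_-,\qquad\R^{d+1}\setminus\overline{B_+\cup B_-}.
\]
It vanishes on the last one, since $\Omega$ is bounded. So, up to a null set, $\Omega$ is the union of $j\in\{0,1,2\}$ of the two balls, and its perimeter is $j$. Our normalization gives $j=1$, and $\Sa$ is a round sphere.
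\end{proof}

\section{Sharp lower bounds for the generalized energies}\label{sec:general}

It remains to bound a positive moment from above. The next lemma gives a direct proof of the comparison with the Riesz energy found in \cite[Lemma~4.4]{DvdM}. The case $\kappa=1$ is Santal\'o's formula for the volume.

\begin{lem}\label{lem:volume}
Let $1\leq\kappa\leq d+2$, and let $B$ be a ball with $|B|=|\Omega|$. Then
\[
M_{\kappa+1,\kappa}(\Omega)\leq M_{\kappa+1,\kappa}(B).
\]
\end{lem}

\begin{proof}
Since $\rho^\kappa c^{\kappa+1}=l^\kappa c$, Tonelli's theorem and \eqref{eq:chordsum} give
\[
M_{\kappa+1,\kappa}(\Omega)=\int_{\Sd}\int_{\omega^\perp}\sum_{J\in\mathcal J_z}|J|^\kappa\,dz\,d\omega .
\]
For $\kappa=1$ this equals $\Hd(\Sd)\,|\Omega|$, and the claim follows. For $\kappa>1$, every bounded interval $J$ satisfies
\[
|J|^\kappa=\kappa(\kappa-1)\int_0^\infty t^{\kappa-2}\,|J\cap(J-t)|\,dt,
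\]
because $|J\cap(J-t)|=(|J|-t)_+$. The sets $J\cap(J-t)$ with $J\in\mathcal J_z$ are disjoint and, up to null sets, contained in $\Omega_z\cap(\Omega_z-t)$. Summing over $J$, integrating over $z$ and $\omega$, and using polar coordinates $h=t\omega$, we obtain
\begin{align*}
\frac{M_{\kappa+1,\kappa}(\Omega)}{\kappa(\kappa-1)}
&\leq\int_{\Sd}\int_0^\infty t^{\kappa-2}\,|\Omega\cap(\Omega-t\omega)|\,dt\,d\omega\\
&=\int_{\R^{d+1}}\frac{|\Omega\cap(\Omega-h)|}{|h|^{d+2-\kappa}}\,dh=R_{d+2-\kappa}(\Omega).
\end{align*}
For $B$ this is an equality, since each slice consists of at most one interval. As $0\leq d+2-\kappa<d+1$, Proposition~\ref{prop:balls}\,(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Set
\[
s:=p-q-d,\qquad\kappa:=2q+d-2-p,\qquad m:=\kappa+1=q-1-s .
\]
The assumptions on $p$ say precisely that $s\geq0$ and $1\leq\kappa\leq d+2$. We may assume that $\TP^{(p,q)}(\Sigma)<\infty$ and, by scaling, that $|B|=|\Omega|$.

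Apply H\"older's inequality to $1=(\rho^{-s})^{\frac{\kappa}{\kappa+s}}(\rho^{\kappa})^{\frac{s}{\kappa+s}}$ and the measure $c^m\,d\omega\,dx$. Together with \eqref{eq:zeroth} and Lemmas~\ref{lem:energy} and~\ref{lem:volume}, this gives
\begin{equation}\label{eq:holder}
\big(\beta_m\Per(\Omega)\big)^{\kappa+s}
\leq M_{m,-s}(\Omega)^\kappa\,M_{m,\kappa}(\Omega)^s
\leq\TP^{(p,q)}(\Sigma)^\kappa\,M_{m,\kappa}(B)^s .
\end{equation}
If $\Omega$ is replaced by $B$, then by \eqref{eq:zeroth} and Lemma~\ref{lem:energy} the three expressions are equal, positive and finite. Dividing \eqref{eq:holder} by this equality, we find
\begin{equation}\label{eq:master}
\frac{\TP^{(p,q)}(\Sigma)}{\TP^{(p,q)}(S)}\geq\lambda^{1+\frac s\kappa},\qquad\text{where }\lambda:=\frac{\Per(\Omega)}{\Per(B)} .
\end{equation}
Proposition~\ref{prop:balls}\,(i) gives $\lambda\geq1$. Under our normalization, \eqref{eq:volume} asks that the left-hand side of \eqref{eq:master} be at least $1$, and \eqref{eq:area} asks that it be at least $\lambda^{(2d+q-p)/d}=\lambda^{1-s/d}$. Both follow from \eqref{eq:master}.

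If $p>q+d$, then $1+s/\kappa$ is strictly larger than both $0$ and $1-s/d$. Equality in \eqref{eq:area} or in \eqref{eq:volume} therefore forces $\lambda=1$. By Proposition~\ref{prop:balls}\,(i), $\Omega$ is then a ball up to a null set, so $\Sa$ is a round sphere. Conversely, round spheres give equality by scale invariance.
\end{proof}

\begin{rmk}\rm
Apart from Lemma~\ref{lem:volume}, the derivation of \eqref{eq:holder} works for every $\kappa>0$. For $d=2$, $0<\kappa<1$ and bounded open sets with smooth boundary, Fan, Li and Zhang \cite[(2.19) and (3.7)]{FLZ} proved that $M_{\kappa+1,\kappa}(\Omega)\leq M_{\kappa+1,\kappa}(B)$ when $\Per(B)=\Per(\Omega)$. Using this ball in \eqref{eq:holder} gives $\TP^{(p,q)}(\Sigma)\geq\TP^{(p,q)}(\partial B)$. So for such sets in $\R^3$, inequality \eqref{eq:area} also holds when $p\geq q+2$ and $2q-1<p<2q$, which is the strip between the ranges of the two theorems.
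\end{rmk}

\end{document}
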